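\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=24mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\eps{\varepsilon}
\def\ex{\mathrm{ex}}
\def\Hom{\mathrm{Hom}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}

\title{The Tur\'an number of the hypercube via $4$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Making progress on a problem of Erd\H os from 1964, Janzer and Sudakov showed that the $d$-dimensional hypercube satisfies $\ex(n,Q_d)=O_d\big(n^{2-\frac{1}{d-1}+\frac{1}{(d-1)2^{d-1}}}\big)$. We give a short, self-contained proof of this bound. We view $Q_d$ as a $4$-cycle of subcubes, so that only the Cauchy--Schwarz inequality for $4$-cycles is needed, and we split vertices of large degree instead of using a regularization lemma. The same proof gives supersaturation with the asymptotically optimal constant.
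\end{abstract}

\section{Introduction}

The Tur\'an number $\ex(n,H)$ of a graph $H$ is the largest number of edges that an $H$-free graph on $n$ vertices can have. Its order of magnitude is unknown for most bipartite $H$. A classical example, raised by Erd\H os \cite{Erd64}, is the hypercube $Q_d$, the graph on $\{0,1\}^d$ whose edges are the pairs at Hamming distance one.

Erd\H os and Simonovits \cite{ES70} showed that $\ex(n,Q_3)=O(n^{8/5})$. For general $d$, the bound $O_d(n^{2-1/d})$ is a consequence of work of F\"uredi \cite{Fur91} and of Alon, Krivelevich and Sudakov \cite{AKS03}, and a theorem of Sudakov and Tomon \cite{ST20} sharpens it to $o(n^{2-1/d})$ for $d\geq 3$. Janzer and Sudakov were the first to lower the exponent for every $d\geq 4$.

\begin{theorem}[Janzer--Sudakov \cite{JS24}] \label{thm:turan}
If $d\geq 3$, then
$$\ex(n,Q_d)=O_d\left(n^{2-\frac{1}{d-1}+\frac{1}{(d-1)2^{d-1}}}\right).$$
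\end{theorem}

Their proof has three components. The first is a theory of reflections of graphs, together with a verification that suitable sequences of reflections exist in $Q_d$. The second is Hatami's theorem \cite{Hat10} that $Q_d$ satisfies Sidorenko's inequality. The third is a regularization lemma of Jiang and Yepremyan \cite{JY20}, which reduces the problem to almost regular host graphs. Baek, Conlon and Lee \cite{BCL} later used Coxeter groups to construct the sequences of reflections for a wider class of graphs, and then applied the general theorem of \cite{JS24}.

In this note we prove Theorem \ref{thm:turan} from first principles. Elementary facts about $4$-cycles take the place of the first two components. The third becomes unnecessary once each vertex of large degree is split into vertices of small degree. Since splitting loses no edges, we obtain the following stronger statement. The \emph{edge density} of an $n$-vertex graph $G$ is $2e(G)/n^2$, and a \emph{labelled copy} of $Q_d$ in $G$ is an injective homomorphism $Q_d\to G$.

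\begin{theorem} \label{thm:count}
For every $d\geq 3$ and $0<\eps<1$ there is a constant $C$ with the following property. If $G$ has $n$ vertices and edge density $p\geq Cn^{-\frac{1}{d-1}+\frac{1}{(d-1)2^{d-1}}}$, then $G$ contains at least $(1-\eps)n^{2^d}p^{d2^{d-1}}$ labelled copies of $Q_d$.
\end{theorem}

Taking $\eps=1/2$ gives Theorem \ref{thm:turan}. The supersaturation theorem of \cite{JS24} is Theorem \ref{thm:count} with a small constant $c(d)>0$ in place of $1-\eps$. Random graphs show that no constant larger than $1$ is possible.

We keep the strategy of Janzer and Sudakov, which is to show that if many homomorphic cubes are degenerate, then many collapse to stars. (Kim, Lee, Liu and Tran \cite{KLLT24} independently developed a similar approach for cycles.) The sets $S_k$ below also come from \cite{JS24}, and one step of our induction does the work of two of their reflections. The auxiliary graph of homomorphisms that we use appears in work of Kim, Lee and Lee \cite{KLL16} on Sidorenko's inequality for Cartesian products. Vertex splitting is a familiar device elsewhere, for instance in the study of crossing numbers \cite{PST00}.

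We prove Theorem \ref{thm:count} in Section \ref{sec:proof} and make some final comments in Section \ref{sec:remarks}.

\section{Counting hypercubes} \label{sec:proof}

Throughout, $d\geq 3$ and $N=2^{d-1}$, so $Q_d$ has $2N$ vertices and $dN$ edges. A vertex of a cube is \emph{even} or \emph{odd} according to the sum of its coordinates. We write $\Hom(H,G)$ for the set of homomorphisms from $H$ to $G$ and $\hom(H,G)$ for its size.

\subsection{Outline of the method and some preliminaries}

Suppose first that all degrees in $G$ are $O(pn)$. We will see that there are at least $n^{2N}p^{dN}$ homomorphisms $Q_d\to G$. Only $O(n(pn)^N)$ of them are constant on the even vertices, and the assumption on $p$ makes this a tiny proportion. Working down through the faces of the cube, we deduce that only a tiny proportion identify any two vertices. Splitting vertices then removes the assumption on the degrees.

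A \emph{homomorphic $4$-cycle} in a graph is a tuple $(x,y,x',y')$ of vertices, not necessarily distinct, in which both $x$ and $x'$ are adjacent to both $y$ and $y'$. We need two standard forms of the Cauchy--Schwarz inequality.

\begin{lemma} \label{lem:square}
Let $(x,y,x',y')$ be a uniformly random homomorphic $4$-cycle in a graph $\Gamma$ with at least one edge.
\begin{enumerate}
\item[(i)] For every set $E$ of ordered pairs of vertices,
$$\PP\big((x,y),(x,y'),(x',y),(x',y')\in E\big)\geq \PP\big((x,y)\in E\big)^4.$$
\item[(ii)] For any two functions $a,b$ on $V(\Gamma)$,
$$2\,\PP\big(a(x)=b(x')\big)\leq \PP\big(a(x)=a(x')\big)+\PP\big(b(x)=b(x')\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Given one pair of opposite vertices, the other two vertices are independent and uniform in the common neighbourhood of that pair.

If two events are conditionally independent and have the same conditional probability $Z$, then their intersection has probability $\EE Z^2\geq (\EE Z)^2$. Apply this first, given $(x,x')$, to the events $\{(x,y)\in E\}$ and $\{(x,y')\in E\}$. Then apply it, given $(y,y')$, to the events $\{(x,y),(x,y')\in E\}$ and $\{(x',y),(x',y')\in E\}$. This proves (i).

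For (ii), condition on $(y,y')$, and let $\alpha_t$ and $\beta_t$ be the conditional probabilities that $a(x)=t$ and that $b(x)=t$. The conditional form of (ii) is $2\sum_t\alpha_t\beta_t\leq \sum_t\alpha_t^2+\sum_t\beta_t^2$, which holds term by term. Now take expectations.
\end{proof}

For $k\geq 0$, let $G_k$ be the graph on $\Hom(Q_k,G)$ in which $f$ and $g$ are adjacent if $f(z)g(z)\in E(G)$ for every $z\in V(Q_k)$. Here $Q_0$ is a single vertex. Ordered pairs of adjacent vertices of $G_k$ correspond to homomorphisms $Q_{k+1}\to G$. Similarly, fix two coordinates of $Q_{k+2}$. For $\phi\in\Hom(Q_{k+2},G)$, let $\phi_{st}$ be the restriction of $\phi$ to the subcube on which these coordinates equal $s$ and $t$. Deleting the two coordinates identifies this subcube with $Q_k$, and
\begin{equation} \label{eq:cut}
\phi\mapsto(\phi_{00},\phi_{10},\phi_{11},\phi_{01})
\end{equation}
is a bijection from $\Hom(Q_{k+2},G)$ to the set of homomorphic $4$-cycles in $G_k$. We call this \emph{cutting} $\phi$ along the two coordinates.

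This correspondence gives Sidorenko's inequality for cubes at once. The inequality is due to Hatami \cite{Hat10}, and another proof using the graphs of homomorphisms is in \cite{KLL16}.

\begin{lemma} \label{lem:sidorenko}
If $G$ has $n$ vertices and edge density $p>0$, then $\hom(Q_d,G)\geq n^{2N}p^{dN}$.
\end{lemma}

\begin{proof}
Let $h_k=\hom(Q_k,G)>0$. The graph $G_k$ has $h_k$ vertices, degree sum $h_{k+1}$ and $h_{k+2}$ homomorphic $4$-cycles. Writing $\mathrm{codeg}(x,x')$ for the number of common neighbours of $x$ and $x'$ in $G_k$, two applications of Cauchy--Schwarz give
$$h_{k+2}=\sum_{x,x'}\mathrm{codeg}(x,x')^2\geq \frac{1}{h_k^2}\Big(\sum_y \deg(y)^2\Big)^2\geq \frac{h_{k+1}^4}{h_k^4}.$$
In other words, the sequence $c_k=2^{-k}\log h_k$ is convex. As $h_0=n$ and $h_1=pn^2$, we get $c_d\geq c_0+d(c_1-c_0)=\log n+\frac d2\log p$, as required.
\end{proof}

\subsection{Degenerate homomorphisms}

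In this subsection, $G$ is a graph with at least one edge and $\phi$ is a uniformly random element of $\Hom(Q_d,G)$. Automorphisms of $Q_d$ preserve the distribution of $\phi$, and cutting $\phi$ along any two coordinates gives a uniformly random homomorphic $4$-cycle in $G_{d-2}$.

For $2\leq k\leq d$, let $S_k$ be the set of even vertices of $Q_d$ supported on the first $k$ coordinates, and let
$$q_k=\PP(\phi\text{ is constant on }S_k).$$
Thus $S_2$ is a pair of vertices at distance two, while $S_d$ consists of all even vertices.

\begin{lemma} \label{lem:faces}
For $2\leq k<d$, we have $q_{k+1}\geq q_k^4$.
\end{lemma}

\begin{proof}
Cut $\phi$ along coordinates $k$ and $k+1$. Let $A$ and $B$ be the sets of even and of odd vertices of $Q_{d-2}$ supported on the first $k-1$ coordinates. Both are non-empty since $k\geq 2$. Then
$$\phi(S_k)=\phi_{00}(A)\cup\phi_{10}(B)\quad\text{and}\quad \phi(S_{k+1})=\phi_{00}(A)\cup\phi_{10}(B)\cup\phi_{11}(A)\cup\phi_{01}(B).$$
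Let $E$ be the set of pairs $(f,g)$ of vertices of $G_{d-2}$ with $|f(A)\cup g(B)|=1$. The first identity shows that $\PP((\phi_{00},\phi_{10})\in E)=q_k$. By Lemma \ref{lem:square}(i), with probability at least $q_k^4$ all four pairs in $\{\phi_{00},\phi_{11}\}\times\{\phi_{10},\phi_{01}\}$ lie in $E$. In that case the four sets whose union is $\phi(S_{k+1})$ are the same singleton.
\end{proof}

We can now bound the proportion of degenerate homomorphisms. To prepare for the splitting, we allow distant vertices of $G$ to share a label, and ask that the cube receives distinct labels.

\begin{proposition} \label{prop:degenerate}
Suppose that $G$ has $n$ vertices and maximum degree at most $\Delta$. Let $\pi$ be a function on $V(G)$ that takes different values on any two vertices at distance one or two. Then
$$\PP(\pi\circ\phi\text{ is not injective})\leq \binom{2N}{2}\left(\frac{n\Delta^N}{\hom(Q_d,G)}\right)^{1/4^{d-2}}.$$
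\end{proposition}

\begin{proof}
At most $n\Delta^N$ homomorphisms are constant on $S_d$, because all $N$ odd vertices must be sent to neighbours of the common image of $S_d$. By Lemma \ref{lem:faces},
$$q_2^{4^{d-2}}\leq q_d\leq \frac{n\Delta^N}{\hom(Q_d,G)}.$$
Write $\psi=\pi\circ\phi$. By the union bound, it suffices to prove that $\PP(\psi(u)=\psi(v))\leq q_2$ for all distinct $u,v\in V(Q_d)$.

If $u$ and $v$ are adjacent, then the probability is zero. If they are at distance two, then $\psi(u)=\psi(v)$ if and only if $\phi(u)=\phi(v)$, so by symmetry the probability is exactly $q_2$. For an arbitrary non-adjacent pair, we may assume by symmetry that $u=(0,0,w)$ and $v=(1,1,z)$ with $w,z\in V(Q_{d-2})$. Cut $\phi$ along the first two coordinates and apply Lemma \ref{lem:square}(ii) with $a(f)=\pi(f(w))$ and $b(f)=\pi(f(z))$. This gives
$$2\,\PP\big(\psi(u)=\psi(v)\big)\leq \PP\big(\psi(0,0,w)=\psi(1,1,w)\big)+\PP\big(\psi(0,0,z)=\psi(1,1,z)\big)=2q_2,$$
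since both pairs on the right are at distance two.
\end{proof}

\subsection{Splitting vertices}

It remains to deal with vertices of large degree.

\begin{proof}[Proof of Theorem \ref{thm:count}]
Choose $0<\delta<1$ with $(1+\delta)^{-2(d-1)N}\geq 1-\eps/2$, and let $C\geq 1$ be sufficiently large in terms of $d$, $\eps$ and $\delta$. The assumption on $p$ says that
\begin{equation} \label{eq:density}
n^{N-1}p^{(d-1)N}\geq C^{(d-1)N}.
\end{equation}
It also implies $pn\geq 1$, so $\Delta=\lceil pn/\delta\rceil$ is at most $2pn/\delta$.

Replace each vertex $x$ of $G$ by $\lceil \deg(x)/\Delta\rceil$ clones, and share out the edges at $x$ among them, giving at most $\Delta$ edges to each clone. Thus every edge $xy$ of $G$ becomes exactly one edge, which joins a clone of $x$ to a clone of $y$. The resulting graph $G'$ has $pn^2/2$ edges, maximum degree at most $\Delta$, and
$$m\leq n+pn^2/\Delta\leq(1+\delta)n$$
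vertices. Let $\pi:V(G')\to V(G)$ send each clone to its original vertex. Then $\pi$ is a homomorphism that is bijective on edges. In particular, two distinct clones of one vertex are not adjacent and have no common neighbour, so Proposition \ref{prop:degenerate} applies to $G'$ and $\pi$.

By Lemma \ref{lem:sidorenko},
\begin{equation} \label{eq:many}
\hom(Q_d,G')\geq m^{2N}\left(\frac{pn^2}{m^2}\right)^{dN}=\left(\frac nm\right)^{2(d-1)N}n^{2N}p^{dN}\geq \left(1-\frac{\eps}{2}\right)n^{2N}p^{dN}.
\end{equation}
Together with (\ref{eq:density}), this gives
$$\frac{m\Delta^N}{\hom(Q_d,G')}\leq\frac{2n(2pn/\delta)^N}{\frac12 n^{2N}p^{dN}}\leq \frac{4(2/\delta)^N}{C^{(d-1)N}}.$$
As $C$ is large, Proposition \ref{prop:degenerate} shows that $\pi\circ\phi$ is a labelled copy of $Q_d$ in $G$ for at least a $1-\eps/2$ proportion of all $\phi\in\Hom(Q_d,G')$. Different $\phi$ give different copies: every edge of $G$ has a unique lift to $G'$, so $\pi\circ\phi$ determines $\phi$ on both ends of every edge of $Q_d$. By (\ref{eq:many}), the number of labelled copies is at least $(1-\eps/2)^2n^{2N}p^{dN}\geq(1-\eps)n^{2N}p^{dN}$.
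\end{proof}

\section{Concluding remarks} \label{sec:remarks}

The exponent in Theorem \ref{thm:turan} marks the limit of arguments showing that most homomorphic cubes are injective. By convexity, every $n$-vertex graph with edge density $p$ admits at least $n(pn)^N$ homomorphisms from $Q_d$ that are constant on the even vertices. On the other hand, the expected number of labelled cubes in $G(n,p)$ is at most $n^{2N}p^{dN}$. The first quantity exceeds the second exactly when $n^{N-1}p^{(d-1)N}<1$, which should be compared with (\ref{eq:density}).

The results of \cite{JS24} and \cite{BCL} also cover other graphs, such as bipartite Kneser graphs. Our reduction to $4$-cycles relies on the product structure of the cube, and we do not reprove those extensions. The splitting, however, is not specific to cubes, and it may be a convenient substitute for regularization in other arguments that count homomorphisms.

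\end{document}
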